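# A short proof of the Sogge–Xi–Zhang bound for geodesic periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sogge, Xi and Zhang proved that integrals of Laplace eigenfunctions over geodesics are $O((\log\lambda)^{-1/2})$ on compact surfaces whose curvature is nonpositive and vanishes at most to finite order in an averaged sense. We give an elementary, self-contained proof of their theorem in full. The analysis consists of Green's formula for one explicit test function, the Cauchy–Schwarz inequality, and one integration by parts.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian surface without boundary, with Gaussian curvature $K$. Let $-\Delta e_\lambda=\lambda^2e_\lambda$ and $\|e_\lambda\|_{L^2(M)}=1$. Assume that for some $\delta>0$ and $N<\infty$,

$$
\int_{B_R}K\,dV\le-\delta R^N\quad\text{for every geodesic ball }B_R\text{ of radius }R\le1. \tag{H}
$$

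**Theorem 1** (Sogge–Xi–Zhang [10]). *Assume (H). There is a constant $C$, depending only on $(M,g)$, such that for all $\lambda\ge2$, all unit-speed geodesics $\gamma$ and all $b\in C_0^\infty((-\frac12,\frac12))$,*

$$
\Big|\int b(t)\,e_\lambda(\gamma(t))\,dt\Big|\le C\|b\|_{C^2}(\log\lambda)^{-1/2}. \tag{1}
$$

*If $\gamma$ is periodic, of length $\ell$, then*

$$
\Big|\int_\gamma e_\lambda\,ds\Big|\le C\ell\,(\log\lambda)^{-1/2}. \tag{2}
$$

### Previous work

The bound $O(1)$ is due to Good [8] and Hejhal [9] on hyperbolic surfaces, and to Zelditch [14] in general. Chen and Sogge [6] obtained $o(1)$ in negative curvature. The proofs of the logarithmic bound that I know of follow one of two routes.

* **The wave kernel.** The proof in [10] uses a short-time parametrix for the half-wave group, Bérard's long-time bounds [1] for the Hadamard parametrix, estimates for the Hessian of the distance between two geodesics, and stationary phase with a nearly degenerate phase. Xi [13], Wyman [11] and Wyman–Xi [12] extended this method to generalized periods and to other curves. For geodesics, [11] covers $K<0$ but not all of (H).
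* **Geodesic beams.** Canzani and Galkowski [4] obtain the logarithmic bound under a weaker integrated curvature condition, and for arbitrary curves on Anosov surfaces. Their proof rests on the theory in [3], which decomposes the eigenfunction microlocally into thin tubes and uses Egorov's theorem for logarithmic times.

### What is new

The contribution of this paper is the proof. It uses no wave kernel, parametrix, spectral multiplier, microlocal analysis or stationary phase, and it quotes only textbook Riemannian geometry. It does not aim at the greater generality of [4]. There are three steps.

1. Green's formula writes the period as $T^{-1}$ times the integral of $e_\lambda$ against an explicit wave, up to a negligible error. The wave lives on a strip of length $T\approx\log\lambda$ normal to $\gamma$ in the universal cover, and has $L^2$ norm $O(\sqrt T)$ (§3).
2. By Gauss–Bonnet, this wave and a distant translate of it have nearly the same direction only on a very thin strip (§4).
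3. Off that strip, one integration by parts shows that the two are almost orthogonal. So the wave still has norm $O(\sqrt T)$ when wrapped onto $M$ (§5), and Cauchy–Schwarz gives the bound $T^{-1/2}$.

The saving has a simple source. The wave kernel produces oscillatory integrals with a prefactor $\lambda^{1/2}$, which stationary phase must cancel before the curvature can give any gain. Our integrals have no such prefactor, so the trivial bound suffices near their stationary points.

Several ideas are borrowed. Working on the universal cover up to distance $c\log\lambda$ goes back to [1]. Excluding near-rectangles by Gauss–Bonnet is the idea of [6, 10]. The division into good and bad normal geodesics parallels [3, 4]. Green's formula in Fermi coordinates, in the form of a microlocal Rellich identity, was applied to periods in [5]. Our test function is the classical leading WKB term, and wrapping it onto $M$ is the classical construction of a Poincaré series. Related constructions of quasimodes in constant curvature appear in [2, 7].

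## 2. Setting

We may assume that $M$ is connected, that $N\ge1$, and that $b$ is real with $\|b\|_{C^2}\le1$. Let $T\ge1$ be a parameter. The letter $C$ denotes constants depending only on $(M,g)$ and the numbers $\delta,N$. In particular, they do not depend on $\gamma$, $b$, $\lambda$ or $T$. Constants and powers of $T$ are absorbed into $e^{CT}$ without comment. We write $\|\cdot\|$ for the norm of $L^2(M)$.

### The universal cover

Letting $R\to0$ in (H) gives $-k^2\le K\le0$ for some $k>0$. Let $X$ be the universal cover of $M$ and $\Gamma$ its deck group. By the Cartan–Hadamard theorem, two distinct geodesic lines in $X$ meet at most once. Condition (H) also holds in $X$, because $K\le 0$ and each ball of $X$ projects onto a ball of $M$ of the same radius.

Balls of a small fixed radius about the points of a $\Gamma$-orbit are disjoint, so volume comparison gives

$$
\#\{\alpha\in\Gamma: d(x,\alpha y)\le R\}\le e^{CR}\qquad(x,y\in X,\ R\ge1). \tag{3}
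$$

We identify functions on $M$ with their lifts. If $f$ is bounded and compactly supported on $X$, then $Pf=\sum_{\alpha\in\Gamma}f\circ\alpha$ is a function on $M$. Tiling $X$ by fundamental domains gives

$$
\int_X uf\,dV=\int_M u\,Pf\,dV\quad(u\in L^2(M)),\qquad
\|Pf\|^2=\sum_{\alpha\in\Gamma}\int_X f\,\overline{f\circ\alpha}\,dV. \tag{4}
$$

### Fermi coordinates

Lift $\gamma$ to a complete geodesic in $X$, still called $\gamma$. Put $o=\gamma(0)$ and let $\nu$ be a unit normal field along $\gamma$. The map $(t,r)\mapsto\exp_{\gamma(t)}(r\nu(t))$ pulls the metric back to

$$
dr^2+J^2dt^2,\qquad J_{rr}+KJ=0,\quad J(t,0)=1,\quad J_r(t,0)=0.
$$

Since $K\le0$, the function $J$ is convex in $r$ and $J\ge1$. The pulled-back metric is therefore complete, so the map is a covering and hence a diffeomorphism $\mathbb R^2\to X$. We regard $t$ and $r$ as functions on $X$. Both are $1$-Lipschitz, and the lines $t=\text{const}$ are unit-speed geodesics. Moreover,

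$$
\nabla^2r=\frac{J_r}{J}\,(g-dr^2),\qquad \Delta r=\frac{J_r}J,\qquad |J_r|\le kJ. \tag{5}
$$

The two identities are standard. For the inequality, integrate $(J_r^2)_r=|K|(J^2)_r\le k^2(J^2)_r$ from $0$ to $r\ge0$. The case $r\le0$ is symmetric.

Define a strip and an amplitude by

$$
S=\{|t|\le\tfrac12,\ 0\le r\le T\},\qquad a=b(t)J^{-1/2}.
$$

Since $S$ lies within distance $T+\frac12$ of $o$, (3) gives

$$
\|Pf\|\le e^{CT}\sup|f|\qquad\text{if }\operatorname{supp}f\subset S. \tag{6}
$$

**Lemma 2.** *On $S$ we have $J+|a|+|\nabla a|+|\Delta a|\le e^{CT}$.*

*Proof.* Since $J\ge1$ and $\Delta=\partial_r^2+(J_r/J)\partial_r+(J^{-1}\partial_t)^2$, it suffices to bound $J$, $J_r$, $J_t$ and $J_{tt}$. The first two are bounded by (5). The other two vanish at $r=0$ together with their $r$-derivatives, and solve

$$
(\partial_r^2+K)J_t=-K_tJ,\qquad(\partial_r^2+K)J_{tt}=-K_{tt}J-2K_tJ_t.
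$$

The tensors $\nabla K$ and $\nabla^2K$ are bounded because $M$ is compact. Thus $|K_t|\le CJ$, and Gronwall's inequality gives $|J_t|\le e^{CT}$. It follows that

$$
K_{tt}=\nabla^2K(\partial_t,\partial_t)+(J_t/J)K_t-JJ_rK_r
$$

is $O(e^{CT})$, and Gronwall's inequality gives $|J_{tt}|\le e^{CT}$. ∎

## 3. Green's formula

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac13]$ and $0$ on $[\frac23,\infty)$. On the half-plane $\{r\ge0\}$ put

$$
q=\chi(r/T)\,a,\qquad v=\sin(\lambda r)\,q.
$$

Both are supported in $S$. By (5) we have $2a_r+a\,\Delta r=0$, so

$$
\begin{aligned}
(\Delta+\lambda^2)v&=\lambda\cos(\lambda r)\,(2q_r+q\,\Delta r)+\sin(\lambda r)\,\Delta q\\
&=\frac{2\lambda}T\cos(\lambda r)\,\chi'(r/T)\,a+\sin(\lambda r)\,\Delta q .
\end{aligned}
$$

On the boundary $r=0$ we have $v=0$ and $v_r=\lambda b$. Green's formula on the half-plane therefore gives, for every $u\in C^\infty(M)$,

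$$
\begin{aligned}
\int b(t)\,u(\gamma(t))\,dt={}&-\frac2T\int_S u\,\cos(\lambda r)\,\chi'(r/T)\,a\,dV\\
&-\frac1\lambda\int_S u\,\sin(\lambda r)\,\Delta q\,dV+\frac1\lambda\int_S v\,(\Delta+\lambda^2)u\,dV .
\end{aligned} \tag{7}
$$

The third term vanishes for $u=e_\lambda$. By Lemma 2, (4) and (6), the second term has modulus at most $e^{CT}\lambda^{-1}\|u\|$. The next two sections treat the first term.

## 4. Almost common perpendiculars

Fix $\alpha\in\Gamma$ with $d(o,\alpha o)\ge4$. The functions $s=t\circ\alpha$ and $\rho=r\circ\alpha$ are Fermi coordinates about the geodesic $\eta=\alpha^{-1}\circ\gamma$. We keep using $\partial_r$ for differentiation at fixed $t$. Let $\theta\in[0,\pi]$ be the angle between $\nabla r$ and $\nabla\rho$. Since $\nabla s\perp\nabla\rho$ and $|\nabla s|\le1$,

$$
\partial_r\rho=\cos\theta,\qquad|\partial_rs|\le\sin\theta. \tag{8}
$$

Put

$$
h=\partial_r(r-\rho)=1-\cos\theta .
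$$

The $r$-lines are geodesics, so (5), applied to $\rho$, gives

$$
|h_r|=|\nabla^2\rho(\partial_r,\partial_r)|\le k\sin^2\theta\le2kh\qquad\text{on }X. \tag{9}
$$

Given $\varepsilon>0$, call $t\in[-\frac12,\frac12]$ *bad* if $h\le\varepsilon^2$ at some point $(t,r)\in S\cap\alpha^{-1}S$.

**Lemma 3.** *Any two bad values of $t$ differ by at most $e^{CT}\varepsilon^{1/N}$, where $C$ is independent of $\alpha$ and $\varepsilon$.*

*Proof.* Put $\beta=3e^{2kT}\varepsilon$. We may assume $\beta\le1/(4T)$, since otherwise $\varepsilon\ge e^{-CT}$ and the claim is trivial.

Let $t$ be bad, with $h\le\varepsilon^2$ at $(t,r_0)\in S\cap\alpha^{-1}S$. By (9), we have $h(t,r)\le e^{4kT}\varepsilon^2$ for $|r-r_0|\le2T$. On this segment $\theta\le3\sqrt h\le\beta$, so (8) gives $\partial_r\rho\ge\frac12$ and $|\partial_rs|\le\beta$. At $(t,r_0)$ we have $0\le\rho\le T$ and $|s|\le\frac12$. Hence $\rho$ vanishes at some point of the segment, and there $|s|\le\frac12+2T\beta\le1$. In other words:

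> If $t$ is bad, the geodesic normal to $\gamma$ at $\gamma(t)$ crosses $\eta([-1,1])$ at an angle within $\beta$ of $\pi/2$.

Now let $t_0<t_1$ be bad, and consider the arc of $\eta$ between the two crossing points. The geodesic $\eta$ meets two of the lines $t=\text{const}$. So it is not one of them, and it meets each of them at most once. The arc is therefore a continuous graph $r=m(t)$ over $[t_0,t_1]$. Since $d(o,\eta(0))\ge4$,

$$
|m(t)|\ge d\big(\gamma(t),\eta([-1,1])\big)\ge4-\tfrac12-1>2.
$$

Thus $m$ has constant sign, and the region $Q$ between $\gamma([t_0,t_1])$ and this graph is a geodesic quadrilateral. Two of its angles are right angles, and the other two are within $\beta$ of $\pi/2$.

As $t$ and $r$ are $1$-Lipschitz, $Q$ contains the ball of radius $\frac{t_1-t_0}2\le\frac12$ about the point $(\frac{t_0+t_1}2,\operatorname{sgn}m)$. By (H) and the Gauss–Bonnet theorem,

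$$
\delta\Big(\frac{t_1-t_0}2\Big)^N\le-\int_QK\,dV=2\pi-(\text{sum of the angles of }Q)\le2\beta .
$$

This proves the lemma. ∎

## 5. Almost orthogonality

**Proposition 4.** *Let $\psi\in C^\infty(\mathbb R)$ be real and supported in $[0,T]$, with $|\psi|,|\psi'|\le1$. Let $w=e^{i\lambda r}\psi(r)\,a$, where $\lambda\ge1$. Then*

$$
\|Pw\|^2\le CT+e^{CT}\lambda^{-1/(3N)} .
$$

*Proof.* By (4), $\|Pw\|^2=\sum_\alpha I_\alpha$, where $I_\alpha=\int_Xw\,\overline{w\circ\alpha}\,dV$. Since $dV=J\,dr\,dt$, Cauchy–Schwarz gives

$$
|I_\alpha|\le\int_X|w|^2dV=\iint b(t)^2\psi(r)^2\,dr\,dt\le T.
$$

By (3), the terms with $d(o,\alpha o)<4$ therefore contribute at most $CT$.

If $I_\alpha\ne0$, then $S$ meets $\alpha^{-1}S$, so $d(o,\alpha o)\le2T+1$. By (3) there are at most $e^{CT}$ such terms. It remains to prove that

$$
|I_\alpha|\le e^{CT}\lambda^{-1/(3N)}\qquad\text{when }d(o,\alpha o)\ge4. \tag{10}
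$$

Put $p=\psi(r)a$. In the notation of §4,

$$
I_\alpha=\int_{-1/2}^{1/2}\int_{\mathbb R}e^{i\lambda(r-\rho)}A\,dr\,dt,\qquad A=J\,p\cdot(p\circ\alpha).
$$

The function $A$ is smooth and supported in $S\cap\alpha^{-1}S$. By Lemma 2, $|p|+|\nabla p|\le e^{CT}$ on $X$. The same holds for $p\circ\alpha$, since $\alpha$ is an isometry. Hence $|A|+|A_r|\le e^{CT}$.

By Lemma 3 and the trivial bound, the bad values of $t$ contribute at most $e^{CT}\varepsilon^{1/N}$ to $|I_\alpha|$. For every other $t$ we have $\partial_r(r-\rho)=h>\varepsilon^2$ on the support of $A(t,\cdot)$. Integrating by parts once and using (9), we get

$$
\Big|\int e^{i\lambda(r-\rho)}A\,dr\Big|\le\frac1\lambda\int\Big|\partial_r\frac Ah\Big|\,dr\le\frac1{\lambda\varepsilon^2}\int_0^T\big(|A_r|+2k|A|\big)\,dr\le\frac{e^{CT}}{\lambda\varepsilon^2}.
$$

Thus $|I_\alpha|\le e^{CT}(\varepsilon^{1/N}+\lambda^{-1}\varepsilon^{-2})$. Taking $\varepsilon=\lambda^{-1/3}$ gives (10). ∎

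## 6. Proof of Theorem 1

Take $T=1+c\log\lambda$. Choose $c>0$, depending only on $(M,g)$, so that $Cc\le1/(3N)$ for the constants $C$ in Proposition 4 and at the end of §3. Proposition 4 then gives

$$
\|Pw\|\le C\sqrt T, \tag{11}
$$

and the second term of (7) has modulus at most $C\lambda^{-2/3}\|u\|$.

Up to a fixed constant factor, $\psi(r)=\chi'(r/T)$ satisfies the hypotheses of Proposition 4. For this $\psi$, the first term of (7) equals $-\frac2T\int_Mu\,\operatorname{Re}(Pw)\,dV$, by (4). By (11), its modulus is at most $CT^{-1/2}\|u\|$. Taking $u=e_\lambda$, we obtain

$$
\Big|\int b(t)\,e_\lambda(\gamma(t))\,dt\Big|\le CT^{-1/2}+C\lambda^{-2/3}\le C(\log\lambda)^{-1/2}.
$$

This is (1).

For (2), fix one $b\in C_0^\infty((-\frac12,\frac12))$ with $\int b=1$. If $\gamma$ has period $\ell$, then

$$
\int_\gamma e_\lambda\,ds=\int_0^\ell\Big(\int b(t)\,e_\lambda(\gamma(\tau+t))\,dt\Big)d\tau .
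$$

The inner integral is bounded by (1), uniformly in $\tau$. ∎

## 7. Quasimodes

The same argument gives the extension to quasimodes noted in [10].

**Corollary 5.** *Assume (H), and let $\lambda$, $\gamma$ and $b$ be as in (1). For every $u\in C^\infty(M)$,*

$$
\Big|\int b(t)\,u(\gamma(t))\,dt\Big|\le\frac{C\|b\|_{C^2}}{\sqrt{\log\lambda}}\Big(\|u\|+\frac{\log\lambda}\lambda\,\|(\Delta+\lambda^2)u\|\Big).
$$

*Proof.* Only the third term of (7) remains to be estimated. Extend $v$ by zero to $r<0$, and write

$$
v=\mathbf 1_{\{r\ge0\}}\sin(\lambda r)\,\chi(r)\,a+\sin(\lambda r)\big(\chi(r/T)-\chi(r)\big)a .
$$

Apply (6) with $T=1$ to the first summand. The second summand is a fixed constant multiple of $\operatorname{Im}w$ for a function $w$ as in Proposition 4, so (11) applies to it. Hence $\|Pv\|\le C\sqrt T$. By (4), the third term of (7) has modulus at most $C\lambda^{-1}\sqrt T\,\|(\Delta+\lambda^2)u\|$. ∎
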